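\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\QC{\mathcal Q^n}
\def\ep{\varepsilon}
\def\conv{\operatorname{conv}}

\begin{document}

\title{\bf Sharp stability of the Pr\'ekopa-Leindler inequalities\\ for quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the generalized Pr\'ekopa-Leindler inequalities of Bobkov, Colesanti and Fragal\`a for the quermassintegrals $W_i$, $1\le i\le n-2$, by a remainder term of optimal order. If two quasi-concave functions $f,g$ have deficit $\delta$, then after a translation their projections are, on average, within $C\sqrt{\varrho\delta}$ of each other in $L^1$. Here $\varrho=1+W_{i+1}(f)^2/(W_i(f)W_{i+2}(f))$. The dependence on both $\delta$ and $\varrho$ is optimal. The concavity parameter ranges over $(-\frac1{n-i},+\infty)$, and the estimate fails at the left endpoint. We also determine the equality cases. Already for convex bodies, the result gives the optimal dependence on the shape in the stability of the Brunn-Minkowski inequality for $W_i$.
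\end{abstract}

\noindent{\small{\sl MSC}: 52A40, 52A39, 26D15}

\section{Introduction}

The quermassintegrals of a convex body $K\subset\R^n$ are defined by Steiner's formula $|K+\rho B|=\sum_i\binom ni W_i(K)\rho^i$, where $B$ is the unit ball. Bobkov, Colesanti and Fragal\`a \cite{BCF}, and independently Milman and Rotem \cite{MR}, extended them to functions by
$$
W_i(f)=\int_0^\infty W_i(\{f\ge r\})\,dr .
$$
We take $f$ in the class $\QC$ of quasi-concave, upper semicontinuous functions $\R^n\to[0,\infty)$ that vanish at infinity, but not identically.

Fix $\lambda\in(0,1)$, and let $M_\alpha(a,b)=((1-\lambda)a^\alpha+\lambda b^\alpha)^{1/\alpha}$, with $M_0(a,b)=a^{1-\lambda}b^\lambda$. Put $k=n-i$. The generalized Pr\'ekopa-Leindler inequality \cite[Theorems 4.2, 4.7 and Corollary 4.8]{BCF} states that, for $\alpha\ge-1/k$, the condition
\begin{equation}\label{hyp}
h((1-\lambda)x+\lambda y)\ge M_\alpha(f(x),g(y))\qquad\text{whenever } f(x)g(y)>0
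\end{equation}
implies
\begin{equation}\label{bcf}
W_i(h)\ge M_\beta\big(W_i(f),W_i(g)\big),\qquad \beta=\frac{\alpha}{1+k\alpha}.
\end{equation}

Our purpose is to find the remainder in (\ref{bcf}). For a subspace $E$, let $f_E(x)=\max f(x+E^\perp)$ be the projection of $f$ onto $E$. By the Cauchy-Kubota formula, $W_i(f)$ is a multiple of the average of $\int_Ef_E$ over the Grassmannian $G(n,k)$. The corresponding distance is
$$
d_k(f,g)=\int_{G(n,k)}\|f_E-g_E\|_{L^1(E)}\,dE .
$$
For $k=n$ this is the $L^1$ distance, and for convex bodies it is, up to normalization, the intrinsic volume metric of Besau and Hoehner \cite{BH}. We also need the scale-invariant ratio
$$
\varrho(f)=1+\frac{W_{i+1}(f)^2}{W_i(f)\,W_{i+2}(f)} .
$$
Our main result, Theorem \ref{main}, implies that for $1\le i\le n-2$, $\alpha>-1/k$ and $W_i(f)=W_i(g)=1$, condition (\ref{hyp}) gives
\begin{equation}\label{rem}
W_i(h)\ \ge\ 1+\frac{c(n,\alpha,\lambda)}{\varrho(f)}\,\inf_{v\in\R^n}d_k\big(f,g(\cdot+v)\big)^2 .
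\end{equation}
The normalization is no restriction (Remark \ref{norm}), and neither function is assumed to be $\alpha$-concave. The exponent $2$ and the factor $1/\varrho$ are optimal, and no such estimate holds for $i=n-1$ or for $\alpha=-1/k$.

For the volume, $i=0$, sharp stability was proved by Figalli, Maggi and Pratelli \cite{FMP} for convex bodies, and by Figalli, van Hintum and Tiba for sets \cite{FHT1} and for functions \cite{FHT2}. Machado and Ramos \cite{MaRa} gave another proof for $\alpha=0$. For $i\ge1$, inequalities like (\ref{bcf}) have been placed in a general framework in \cite{MMRR}, but we know of no stability estimate for functions. For convex bodies, the classical estimates are described in \cite[Section 7.6]{Sch}, and Ding, Gao and Li \cite{DGL} obtained quadratic remainders near the ball.

The closest result is due to Xiong and Zou \cite[Theorem 1.2]{XZ}. They prove a stability estimate for the Alexandrov-Fenchel inequality with reference bodies between $B$ and $RB$, with a constant given by a recursion that is polynomial in $R$. From it one can deduce the optimal exponent for convex bodies with interior points, with a constant depending on the ratio of circumradius to inradius. Theorem \ref{geo} replaces this dependence by the optimal one, which involves only the ratio of the $(k-1)$-th to the $k$-th axis. In particular it applies to lower-dimensional bodies.

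The proof reduces (\ref{rem}) to the case of the volume in each $E\in G(n,k)$, where we use \cite{FHT1,FHT2}. There are two obstacles. The projections of $f$ and $g$ have different integrals, so their deficits are not obviously small. And each $E$ supplies its own translation. We deal with both by replacing the balls in $W_i$ by random segments and triangles. Varying smooth reference bodies is a device from Schneider's study of equality cases \cite[Section 7.6]{Sch}. The two facts in Lemma \ref{lor} are also basic tools in \cite{XZ}, and the matching of level sets by mass is used in \cite{FHT2,MaRa}.

One question remains open. We show that the projections of $f$ are close to $\alpha$-concave functions, at the same rate. We do not prove that these can be chosen as the projections of a single $\alpha$-concave function on $\R^n$, except when the deficit is zero.

Section 2 collects the tools. Section 3 treats convex bodies. Section 4 contains the functional theorem, the equality cases and the examples showing optimality.

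\section{Preliminaries}

Throughout, $2\le k\le n-1$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $n,\alpha,\lambda$, and $a\approx b$ if $a\lesssim b\lesssim a$. Integrals over Grassmannians, and over the sphere of directions $\nu$, refer to invariant probability measures.

\subsection{Mixed volumes}

Our reference is \cite{Sch}. Convex bodies are non-empty compact convex sets, and $K_E$ is the orthogonal projection of $K$ onto $E$. We identify a body with its support function, and a point $x$ with the function $\langle x,\cdot\rangle$. Mixed volumes $V$ and mixed area measures $S$ are extended multilinearly to the space $\mathcal D$ of differences of support functions. A subscript indicates the subspace in which they are computed. We abbreviate
$$
V_j(K)=V(K[j],B[n-j])=W_{n-j}(K),\qquad V_j(f)=W_{n-j}(f).
$$
Thus $V_k(K)=c\int|K_E|\,dE$, and $|K_E|\lesssim V_k(K)$ for each $E\in G(n,k)$. In dimension $d$, for a unit vector $u$,
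\begin{equation}\label{proj}
V(K_1,\dots,K_{d-1},[0,u])=\tfrac1d\,V_{u^\perp}\big((K_1)_{u^\perp},\dots,(K_{d-1})_{u^\perp}\big).
\end{equation}
Mixed area measures are local: on an open subset of the sphere they depend only on the support functions on that subset. For bodies, $d_k$ and $\varrho$ are defined through characteristic functions.

\begin{lemma}\label{shape}
Let $K\subset L$ be convex bodies with $V_k(K)>0$, and let $\tau=V_k(L)/V_k(K)$. Then
$$
V_j(L)\lesssim\tau V_j(K)\ \ (j\le k),\qquad \varrho(K)\lesssim\tau\varrho(L),\qquad\varrho(L)\lesssim\tau\varrho(K).
$$
Moreover $V_{k-1}(K_\Pi)^2\lesssim\varrho(K)V_k(K)V_{k-2}(K_\Pi)$ for every subspace $\Pi$.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_n\ge0$ be the semiaxes of the John ellipsoid of a body in its affine hull. Comparison with a box gives $V_j\approx a_1\cdots a_j$. Hence $\varrho\approx a_{k-1}/a_k$ and $V_{k-1}^2/V_{k-2}\approx a_1\cdots a_{k-2}a_{k-1}^2$. By the min-max principle, $a_j(K_\Pi)\lesssim a_j(K)\lesssim a_j(L)$. So the ratios $a_j(L)/a_j(K)$, $j\le k$, are bounded below and their product is $\approx\tau$. All the claims follow.
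\end{proof}

In particular, $\varrho(f)$ is finite for $f\in\QC$ with $0<V_k(f)<\infty$.

\subsection{The Alexandrov-Fenchel seminorms}

Let $Q(\psi,\chi)=V(\psi,\chi,\mathcal C)$, where $\mathcal C$ is a list of convex bodies. For a convex body $Y$ with $Q(Y,Y)>0$, put
$$
\|\psi\|_Y^2=\frac{2\,Q(\psi,Y)^2}{Q(Y,Y)}-Q(\psi,\psi),\qquad\psi\in\mathcal D .
$$

\begin{lemma}\label{lor}
{\rm(a)} $\|\cdot\|_Y$ is a seminorm, and $|Q(\psi,\chi)|\le\|\psi\|_Y\|\chi\|_Y$. In particular, for every convex body $Y'$,
\begin{equation}\label{cs}
Q(\psi,Y')^2\le 2\,\|\psi\|_Y^2\,\frac{Q(Y',Y)^2}{Q(Y,Y)} .
\end{equation}
{\rm(b)} If $\psi\in\mathcal D$, then $|\psi|\in\mathcal D$ and $Q(|\psi|,|\psi|)=Q(\psi,\psi)$.
\end{lemma}

\begin{proof}
These facts are known, see \cite[Lemmas 2.8 and 2.9]{XZ}. By the Alexandrov-Fenchel inequality, $Q$ is negative semidefinite on the $Q$-orthogonal complement of $Y$. The form $\|\cdot\|_Y^2$ is obtained by changing the sign of $Q$ there. This gives (a), since $Q(Y',Y')\ge0$.

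For (b), write $\psi=h_L-h_K$ and $N=\conv(K\cup L)$. Then $\psi_+=h_N-h_K$ and $\psi_-=h_N-h_L$. By locality, $S(N,\mathcal C)=S(L,\mathcal C)$ on $\{\psi>0\}$. Hence $Q(\psi_+,\psi_-)=0$.
\end{proof}

\subsection{Stability for the volume}

Part (a) below is from \cite{FHT1}, and parts (b) and (c) are from \cite{FHT2}. All three are stated in \cite[Section 1]{FHT2}.

\begin{teo}[Figalli, van Hintum, Tiba]\label{fht}
{\rm(a)} Let $K,L\subset\R^d$ be convex bodies of equal positive volume, with $|\frac12(K+L)|\le(1+\delta)|K|$ and $\delta\le\delta_0(d)$. Then $|\conv(K\cup(L-x))|\le(1+C_d\sqrt\delta)|K|$ for some $x$.

{\rm(b)} Let $\alpha\in(-1/d,\infty)$, and let $f,g,h\ge0$ be integrable functions on $\R^d$ satisfying {\rm(\ref{hyp})}, with $\int f=\int g$ and $\int h=(1+\delta)\int f$. Then $\|f-g(\cdot+x)\|_1\le C_{d,\alpha,\lambda}\sqrt\delta\int f$ for some $x$.

{\rm(c)} If in addition $f=g$, then $\|f-\ell\|_1\le C_{d,\alpha,\lambda}\,\delta\int f$ for some $\alpha$-concave function $\ell$.
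\end{teo}

\section{Stability of the Brunn-Minkowski inequality for quermassintegrals}

In this section the constants depend only on $n$ and on a lower bound for $\min(\lambda,1-\lambda)$.

\begin{teo}\label{geo}
Let $K,L$ be convex bodies with $V_k(K)=V_k(L)=1$ and $V_k((1-\lambda)K+\lambda L)\le1+\delta$, where $0<\delta\le1$. Then
\begin{equation}\label{mis}
\int_{G(n,k)}\big(|K_E|-|L_E|\big)^2dE\lesssim\varrho(K)\,\delta,
\end{equation}
and there is $v\in\R^n$ such that
\begin{equation}\label{geoest}
d_k(K,L-v)\lesssim V_k\big(\conv(K\cup(L-v))\big)-1\lesssim\sqrt{\varrho(K)\,\delta}.
\end{equation}
\end{teo}

By approximation, at the cost of doubling $\delta$, we may assume that $K$ and $L$ are smooth with positive curvature. Put
$$
\varphi=h_L-h_K,\qquad K_t=(1-t)K+tL,\qquad\varrho=\varrho(K),\qquad\ep=\sqrt{\varrho\delta}.
$$
Fix $t\in[0,\frac12]$ and let $M=K_t$. For a subspace $\Pi$ of dimension $d\ge k$, set
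$$
Q_\Pi(\psi,\chi)=V_\Pi(\psi,\chi,M_\Pi[k-2],B_\Pi[d-k]).
$$
The associated seminorms are $\|\cdot\|_{M,\Pi}$ and $\|\cdot\|_{B,\Pi}$. We omit $\Pi$ when $\Pi=\R^n$.

The polynomial $P(t)=V_k(K_t)$ has concave $k$-th root, so $0\le P-1\lesssim\delta$ on $[0,1]$. As its degree is at most $k$, also $|P'|+|P''|\lesssim\delta$ there. Now $P'=kQ(\varphi,M)$ and $P''=k(k-1)Q(\varphi,\varphi)$, and $M$ contains a translate of $K/2$. With Lemma \ref{shape} we get
\begin{equation}\label{stand}
V_k(M)\approx1,\qquad\varrho(M)\lesssim\varrho,\qquad\|\varphi\|_M^2\lesssim\delta .
\end{equation}

\subsection{The deficit of the projections}

\begin{lemma}\label{rand}
Let $Y\subset2B$ be a random convex body with rotation invariant law. Let $Q=V(\cdot,\cdot,\mathcal C,B)$ and $Q^Y=V(\cdot,\cdot,\mathcal C,Y)$, with $Q^Y(B,B)>0$. Then the seminorms relative to $B$ of these two forms satisfy $\E\,(\|\psi\|_B^Y)^2\le10\,\|\psi\|_B^2$.
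\end{lemma}

\begin{proof}
The function $\E h_Y$ is a constant $c\le2$. We have $Q^Y(\psi,B)=Q(\psi,Y)$ and $Q^Y(B,B)=Q(Y,B)$. By (\ref{cs}),
$$
\frac{2\,Q^Y(\psi,B)^2}{Q^Y(B,B)}\le4\,\|\psi\|_B^2\,\frac{Q(Y,B)}{Q(B,B)},
$$
and the right-hand side has mean $4c\|\psi\|_B^2$. Also $-\E\,Q^Y(\psi,\psi)=-c\,Q(\psi,\psi)\le c\|\psi\|_B^2$.
\end{proof}

\begin{prop}\label{infi}
{\rm(i)} $\displaystyle\int_{G(n,k)}|M_E|\,\|\varphi\|_{M,E}^2\,dE\lesssim\ep^2$.

{\rm(ii)} Let a triangle $T$ of diameter at most $1$ be placed, by a uniformly random rotation, in a uniformly random $\Pi\in G(n,k+1)$. Then $\E\,V_\Pi(\varphi,M_\Pi[k-1],T)^2\lesssim\ep^2$.
\end{prop}

\begin{proof}
Let $\mu=Q(\varphi,B)/Q(M,B)$ and $\varphi_0=\varphi-\mu h_M$. By (\ref{cs}) and (\ref{stand}), $|\mu|\lesssim\sqrt\delta$. So $\mu h_M$ satisfies both estimates, and it remains to treat $\varphi_0$. Since $Q(\varphi_0,B)=0$,
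$$
\|\varphi_0\|_B^2=-Q(\varphi_0,\varphi_0)\le\|\varphi_0\|_M^2\lesssim\delta .
$$
Apply Lemma \ref{rand} repeatedly with random unit segments. By (\ref{proj}), each step lowers the dimension by one, and we obtain
\begin{equation}\label{down}
\int_{G(n,d)}\|\varphi_0\|_{B,\Pi}^2\,d\Pi\lesssim\delta,\qquad k\le d\le n .
\end{equation}

(i) By (\ref{cs}) and Lemma \ref{shape}, $Q_E(\varphi_0,M)^2\lesssim\varrho\,\|\varphi_0\|_{B,E}^2$. Hence
$$
|M_E|\,\|\varphi_0\|_{M,E}^2=2Q_E(\varphi_0,M)^2-|M_E|\,Q_E(\varphi_0,\varphi_0)\lesssim\varrho\,\|\varphi_0\|_{B,E}^2 .
$$
Integrate and use (\ref{down}).

(ii) We may assume $0\in T$. Let $Y=B_\Pi+T$ and $Q^Y=V_\Pi(\cdot,\cdot,M_\Pi[k-2],Y)$. Since $B_\Pi\subset Y\subset2B_\Pi$, Lemma \ref{shape} gives $Q^Y(M,B)^2/Q^Y(B,B)\lesssim\varrho$. Then (\ref{cs}), Lemma \ref{rand} and (\ref{down}) yield $\E\,Q^Y(\varphi_0,M)^2\lesssim\varrho\delta$. The same holds for $Y=B_\Pi$, and we subtract.
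\end{proof}

For $E\in G(n,k)$, put $\eta_E=\|\varphi\|_{M,E}/|M_E|^{1/2}$. Part (i) reads $\int(\eta_E|M_E|)^2dE\lesssim\ep^2$.

\begin{lemma}\label{inE}
For each $E\in G(n,k)$ there is $x_E\in E$ such that $Q_E(|\varphi-x_E|,Y)\lesssim\eta_E\,Q_E(M,Y)$ for all convex bodies $Y\subset E$.
\end{lemma}

\begin{proof}
We work in $E$, drop it from the notation, and assume $0\in M$. Let $\psi=\varphi-ah_M$, with $a$ chosen so that $Q(\psi,M)=0$. Then $|a|\le\eta$ and $-Q(\psi,\psi)\le\eta^2|M|$.

Write $\psi=h_{L'}-h_{K'}$ and let $s\to0^+$. The volumes of $A_s=M+sK'$ and $M+sL'$ differ by $O(s^2)$. Dilating the second body by a factor $1+O(s^2)$, we get a body $A_s'$ with $|A_s'|=|A_s|$ and
$$
\big|\tfrac12(A_s+A_s')\big|-|A_s|=-\tfrac{k(k-1)}8\,s^2Q(\psi,\psi)+O(s^3).
$$
By Theorem \ref{fht}(a), there is $x_s$ such that $N_s=\conv(A_s\cup(A_s'-x_s))$ satisfies $|N_s|-|A_s|\lesssim s\eta|M|+o(s)$. On the other hand,
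$$
|N_s|-|A_s|\ge V(h_{N_s}-h_{A_s},A_s[k-1])\ge Q\big((s\psi-x_s)_+,M\big)-O(s^2).
$$
Since $Q(\psi-x,M)=0$, we have $Q(|\psi-x|,M)=2Q((\psi-x)_+,M)$ for all $x$. Dividing by $s$, we conclude that $\min_xQ(|\psi-x|,M)\lesssim\eta|M|$.

For a minimizer $x$, it follows that $Q(|\varphi-x|,M)\lesssim\eta|M|$. Lemma \ref{lor}(b) then gives $\big\||\varphi-x|\big\|_M^2\lesssim\eta^2|M|$, and (\ref{cs}) completes the proof.
\end{proof}

\subsection{Choice of a single translation}

Let $S_E$ be the surface area measure of $M_E$ in $E$. For $U\in G(n,k-1)$, let $\sigma_U=\int S_{U+\R\nu}\,d\nu$, the average being over the unit vectors $\nu\in U^\perp$.

\begin{lemma}\label{pencil}
There are $v_U\in\R^n$ and $\ep_U\ge0$ such that $\int|\varphi-v_U|\,d\sigma_U\lesssim\ep_U$ and $\int\ep_U\,dU\lesssim\ep$.
\end{lemma}

\begin{proof}
Let $x_U\in U$ minimize $V_U(|\varphi-x|,M_U[k-2])$. For a unit vector $\nu\in U^\perp$ and $E=U+\R\nu$, put
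$$
I_\nu(\psi)=\int_{\{\langle\theta,\nu\rangle>0\}}\psi(\theta)\,dS_E(\theta).
$$
Note that $I_\nu(y)=\langle y,\nu\rangle|M_U|$ for $y\in U^\perp$.

{\it Step 1.} We claim that, for every $v\in x_U+U^\perp$,
\begin{equation}\label{half}
\int|\varphi-v|\,dS_E\lesssim|I_\nu(\varphi-v)|+\eta_E|M_E| .
\end{equation}
Lemma \ref{inE} with $Y=[0,\nu]$ gives $V_U(|\varphi-x_E|,M_U[k-2])\lesssim\eta_E|M_U|$. By minimality the same holds for $x_U$. Let $z$ and $w$ be the projections of $x_E-v$ onto $E$ and $U$. Then
$$
V_U([-w,w],M_U[k-2])\lesssim\eta_E|M_U| .
$$
If $w\ne0$, the left-hand side is $\approx|w|\,|M_{U\cap w^\perp}|$, while $|M_U|$ is at most $|M_{U\cap w^\perp}|$ times the longest chord of $M_U$ parallel to $w$. Hence $w\in C\eta_E(M_U-M_U)$.

We can therefore write $z=z'+b\nu$ with $z'\in C\eta_E(M_E-M_E)$. By monotonicity of mixed volumes, $\int|\langle z',\theta\rangle|\,dS_E\lesssim\eta_E|M_E|$. Thus, on $E$, we have $\varphi-v=b\nu+\psi$ with $\int|\psi|\,dS_E\lesssim\eta_E|M_E|$. Since $\int|\langle b\nu,\theta\rangle|\,dS_E=2|I_\nu(b\nu)|$, (\ref{half}) follows.

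{\it Step 2.} Extend $j(\nu)=I_\nu(\varphi-x_U)$ to a positively $1$-homogeneous function on $U^\perp$. We show that $j$ is close to a linear function. Let $\nu_1,\nu_2,\nu_3\in U^\perp$ have sum zero and span a plane. Let $T$ be the triangle in that plane with outer normals $\nu_l$ and side lengths $|\nu_l|$, and let $\Pi$ be the sum of $U$ and the plane.

The measure $S_\Pi(M_\Pi[k-1],T)$ does not charge $U$, because it is dominated by a multiple of the first area measure of $T$. Near the open half-space $U+(0,\infty)\nu_l$, the function $h_T$ is the support function of the $l$-th side. Away from $U$ and these three half-spaces it is locally linear. Locality and (\ref{proj}) give
$$
k(k+1)\,V_\Pi(\varphi,M_\Pi[k-1],T)=j(\nu_1)+j(\nu_2)+j(\nu_3).
$$
Now take $\nu_l=\cos(2\pi l/3)\,\xi_1+\sin(2\pi l/3)\,\xi_2$, where $\xi_1,\xi_2$ are independent standard Gaussian vectors in $U^\perp$. Put $\tilde\ep_U^{\,2}=\E(\sum_lj(\nu_l))^2$. Condition on the congruence class of $T$ and apply Proposition \ref{infi}(ii). By homogeneity we get $\int\tilde\ep_U^{\,2}\,dU\lesssim\ep^2$.

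The $\nu_l$ are standard Gaussian vectors with pairwise correlation $-\frac12$. If $j=\sum_mj_m$ is the Hermite expansion of $j$, then
$$
\tilde\ep_U^{\,2}=3\sum_{m\ge0}\Big(1+2\big(-\tfrac12\big)^m\Big)\|j_m\|_2^2\ge\tfrac94\,\|j-j_1\|_2^2 .
$$
Write the linear function $j_1$ as $\langle y,\cdot\rangle|M_U|$ with $y\in U^\perp$, and set $v_U=x_U+y$. By homogeneity, $\int|I_\nu(\varphi-v_U)|\,d\nu\lesssim\tilde\ep_U$. Averaging (\ref{half}) over $\nu$ proves the lemma, with $\ep_U=\tilde\ep_U+\int\eta_E|M_E|\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
The polynomial $p_E(t)=|(K_t)_E|$ satisfies
$$
p_E'(t)^2=k^2Q_E(\varphi,M)^2\le k^2|M_E|\,\|\varphi\|^2_{M,E}.
$$
Its degree is at most $k$, so $(p_E(1)-p_E(0))^2\lesssim\int_0^{1/2}p_E'(t)^2dt$. Hence (\ref{mis}) follows from Proposition \ref{infi}(i).

For (\ref{geoest}), take $t=\frac12$ and $\sigma=S(M[k-1],B[n-k])$. We first compare $\sigma_U$ with $\sigma$. Let $A(\theta)$ be the Hessian of $h_M$ on $\theta^\perp$, and let $\pi(\theta)$ be the product of its $k-1$ largest eigenvalues. The density of $\sigma$ is $\approx\pi(\theta)$, and the density of $S_E$ on the sphere of $E$ is $\det(A(\theta)|_{E\cap\theta^\perp})$. By polar coordinates in $U^\perp$, the density of $\sigma_U$ at $\theta\notin U$ is
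$$
c\,\operatorname{dist}(\theta,U)^{k-n}\det\big(A(\theta)|_{U_\theta}\big)\ge c\,\pi(\theta)\,[U_\theta]^2,\qquad U_\theta=(U+\R\theta)\cap\theta^\perp .
$$
Here $[U_\theta]$ is the Jacobian of the projection of $U_\theta$ onto the span of the top $k-1$ eigenvectors. For fixed $\theta$ and uniform $U$, the space $U_\theta$ is uniform among the $(k-1)$-dimensional subspaces of $\theta^\perp$. So $[U_\theta]$ is almost surely positive, and its law depends only on $n$ and $k$. Consequently there are sets $\Omega_U$ such that
\begin{equation}\label{over}
\sigma\lesssim\sigma_U\ \text{ on }\Omega_U,\qquad\mathbb P(\theta\notin\Omega_U)\le\frac1{16n}\ \text{ for every }\theta .
\end{equation}

Let $z_1,\dots,z_n$ be an Auerbach basis for the norm $\mathcal N(z)=\int|\langle z,\theta\rangle|\,d\sigma$. The measure $\omega=\sum_l|\langle z_l,\cdot\rangle|\,\sigma$ has mass $n$, and $|\langle z,\cdot\rangle|\,\sigma\le\mathcal N(z)\,\omega$ for all $z$. Call $U$ good if $\omega(\Omega_U^c)\le\frac14$ and $\ep_U\le C\ep$. For suitable $C$, Markov's inequality shows that $U$ is good with probability at least $\frac12$. If $U,U'$ are good and $z=v_U-v_{U'}$, then
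$$
\tfrac12\,\mathcal N(z)\le\int_{\Omega_U\cap\Omega_{U'}}|\langle z,\theta\rangle|\,d\sigma\lesssim\ep_U+\ep_{U'}\lesssim\ep .
$$
Fix a good $U'$ and put $v=v_{U'}$. Then $\int_{\Omega_U}|\varphi-v|\,d\sigma\lesssim\ep$ for every good $U$. By (\ref{over}), for each $\theta$ the probability that $U$ is good and $\theta\in\Omega_U$ is at least $\frac14$. Integrating over the good $U$, we obtain
$$
\int|\varphi-v|\,d\sigma\lesssim\ep .
$$

Finally, let $N=\conv(K\cup(L-v))$, so that $h_N-h_K=(\varphi-v)_+$. Then
$$
V_k(N)-V_k(K)=\sum_{l=0}^{k-1}V\big((\varphi-v)_+,N[l],K[k-1-l],B[n-k]\big).
$$
By locality, $N$ may be replaced by $L$ on the right. Since $K+L=2M$, each term is then $\lesssim\int|\varphi-v|\,d\sigma$. This is the second inequality in (\ref{geoest}). The first follows from $|K_E\triangle(L-v)_E|\le2|N_E|-|K_E|-|L_E|$.
\end{proof}

\section{Stability of the generalized Pr\'ekopa-Leindler inequalities}

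\begin{teo}\label{main}
Let $1\le i\le n-2$, $k=n-i$, $\alpha\in(-1/k,+\infty)$, $\lambda\in(0,1)$ and $\delta\in(0,1]$. Let $f,g,h\in\QC$ satisfy {\rm(\ref{hyp})} and
$$
0<W_i(f)=W_i(g)<\infty,\qquad W_i(h)\le(1+\delta)W_i(f).
$$
Then there is $v\in\R^n$ such that
\begin{equation}\label{mainest}
d_k\big(f,g(\cdot+v)\big)+d_k\big(f,h(\cdot+\lambda v)\big)\le C\sqrt{\varrho(f)\,\delta}\;W_i(f),
\end{equation}
where $C=C(n,\alpha,\lambda)$. Moreover, for each $E\in G(n,k)$ there is an $\alpha$-concave function $\ell_E$ on $E$, possibly zero, such that $\|f_E-\ell_E\|_1\le e(E)$, where $\int e(E)\,dE\le C\sqrt{\varrho(f)\delta}\,W_i(f)$.
\end{teo}

\begin{cor}\label{eq}
If in addition $W_i(h)=W_i(f)$, then $f$ is $\alpha$-concave, and for some $v$ we have $f=g(\cdot+v)=\min\{h(\cdot+\lambda v),\max f\}$.
\end{cor}

\begin{remark}\label{norm}
(i) The case $W_i(g)=c^{1+k\alpha}W_i(f)$ reduces to that of equal quermassintegrals. With $\tau=1-\lambda+\lambda c^\alpha$, replace $g$, $h$, $\lambda$ by $g(c^\alpha\,\cdot)/c$, $h(\tau\,\cdot)/M_\alpha(1,c)$, $\lambda c^\alpha/\tau$. This preserves (\ref{hyp}) and the ratio of the two sides of (\ref{bcf}).

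(ii) For $i=1$ and smooth $f$, we have $nW_1(f)=\int|\nabla f|$. So for $n\ge3$ the theorem is a stability result for the perimeter inequality \cite[Corollary 4.9]{BCF}.
\end{remark}

For the proof, we multiply by a constant and dilate so that
$$
\max\{\max f,\max g\}=1,\qquad V_k(f)=V_k(g)=1 .
$$
Put $\varrho=\varrho(f)$. We may assume that $\varrho\delta$ is smaller than any prescribed $\delta_0(n,\alpha,\lambda)$, since otherwise the theorem is trivial. Let $\gamma=\min\{\alpha,-\frac1{2k}\}$, so that (\ref{hyp}) also holds with $\gamma$. Denoting by $F(r),G(r),H(r)$ the sets $\{f\ge r\},\{g\ge r\},\{h\ge r\}$, we have
\begin{equation}\label{incl}
(1-\lambda)F(r)+\lambda G(s)\subset H(M_\gamma(r,s)).
\end{equation}

\subsection{One-dimensional estimates}

Let $\Phi(K)=V(K[k],Y_1,\dots,Y_{n-k})$, where $B\subset Y_j\subset2B$. Then $V_k\le\Phi\le2^nV_k$, and $\Phi^{1/k}$ is concave by the general Brunn-Minkowski theorem \cite[Section 7.4]{Sch}. Extend $\Phi$ to functions by integrating over the levels, and put
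$$
m=\Phi(f),\qquad m'=\Phi(g),\qquad X_\Phi=|m-m'|,\qquad\Lambda_\Phi=\Phi(h)-(1-\lambda)m-\lambda m' .
$$
For $p\in(0,1)$, define the levels $R(p)$ and $S(p)$ by
$$
\int_0^{R(p)}\Phi(F(r))\,dr=pm,\qquad\int_0^{S(p)}\Phi(G(s))\,ds=pm' .
$$
They are increasing convex functions of $p$. Put
$$
x=\frac SR,\qquad y=\Big(\frac{\Phi(G(S))}{\Phi(F(R))}\Big)^{1/k},\qquad D_\Phi(p)=\min\{1,\log^2x+\log^2y\}.
$$
When $\Phi=V_k$ we write $q,r(q),s(q),D(q)$ for $p,R,S,D_\Phi$. In this case we also define $b(q)\ge0$ by
$$
V_k\big((1-\lambda)F(r(q))+\lambda G(s(q))\big)=(1+b(q))\,(1-\lambda+\lambda y)^k\,V_k(F(r(q))).
$$

\begin{lemma}\label{tr}
We have $\int_0^1D_\Phi\lesssim\Lambda_\Phi+CX_\Phi^2$. Moreover $\int_0^1(D+b)\lesssim\delta$, and for every $q$
\begin{equation}\label{top}
\int_{M_\gamma(r(q),s(q))}^\infty V_k(H(z))\,dz\ge1-q .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=M_\gamma(R,S)$ and $\zeta=M_\gamma(1,x)$. Almost everywhere, $R'=m/\Phi(F(R))$ and $S'=m'/\Phi(G(S))$. By (\ref{incl}) and the concavity of $\Phi^{1/k}$,
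$$
\Phi(H(Z))\,Z'\ge mJ_0+m'J_1,
$$
where
$$
J_0=(1-\lambda)(1-\lambda+\lambda y)^k\zeta^{1-\gamma},\qquad J_1=\lambda(1-\lambda+\lambda y)^ky^{-k}(\zeta/x)^{1-\gamma}.
$$
We claim that $J=J_0+J_1\ge1+cD_\Phi$. By H\"older's inequality,
$$
J\ge\Big(\frac{M_\gamma(1,x)}{M_{\gamma_1}(1,x)}\Big)^{1-\gamma},\qquad\gamma_1=\frac{\gamma-1}{k+1}.
$$
Since $\gamma>-1/k$, we have $\gamma_1<\gamma<0$. The ratio of these means has a nondegenerate minimum at $x=1$, exceeds $1$ elsewhere, and has limits larger than $1$ at $0$ and $\infty$. So $J\ge1+c\min\{1,\log^2x\}$. For $x=1$, $J=(M_1(1,y)/M_{-k}(1,y))^k$ has a unique, nondegenerate minimum at $y=1$. Hence $J>1$ away from $(1,1)$, and its Hessian at $(1,1)$ is positive definite. Finally, $J\to\infty$ as $|\log y|\to\infty$, locally uniformly in $x$. The claim follows.

If $m\le m'$, we use $J_1-\lambda\ge-C\sqrt{D_\Phi}$ and $m\ge1$ to get
$$
mJ_0+m'J_1-(1-\lambda)m-\lambda m'=m(J-1)+(m'-m)(J_1-\lambda)\ge\tfrac c2D_\Phi-CX_\Phi^2 .
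$$
The case $m>m'$ is symmetric. Integration in $p$ gives the first assertion. For $\Phi=V_k$ we have more precisely $V_k(H(Z))Z'\ge(1+b)J\ge1+b+cD$, which gives the other two.
\end{proof}

\begin{lemma}\label{tail}
There are constants $c_0,c_1,C_0>0$ with the following property. Let $\Psi\ge0$ be a monotone, translation invariant functional on convex bodies, with $\Psi(\emptyset)=0$ and $\Psi(tK)\ge t^k\Psi(K)$ for $0<t<1$. Then
$$
(1+2c_0)\int_0^s\Psi(G(z))\,dz\le\int_0^{C_0s}\Psi(H(z))\,dz\qquad\text{for }s\le c_1\max f .
$$
The same holds with $f$ and $g$ exchanged.
\end{lemma}

\begin{proof}
Let $z(s)=M_\gamma(\max f,s)\le\lambda^{1/\gamma}s$. By (\ref{incl}), $H(z(s))$ contains a translate of $\lambda G(s)$. As $s/\max f\to0$, we have $\lambda^kz'(s)\to\lambda^{k+1/\gamma}>1$. Now change variables.
\end{proof}

\begin{lemma}\label{lev}
Fix $a\in(0,\frac12]$. If $\delta$ is small enough in terms of $a$, then $r(a)\gtrsim1$, and for $q\ge a$
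$$
1-q\le V_k(F(r(q)))\lesssim1,\qquad\varrho(F(r(q)))\lesssim\frac{\varrho}{V_k(F(r(q)))}.
$$
In particular $\int_a^1\varrho(F(r(q)))\,dq\lesssim\varrho$. The constants depend also on $a$.
\end{lemma}

\begin{proof}
Suppose $\max f=1$. Let $q\ge a/2$ satisfy $s(q)\le c_1$, and assume $\delta<c_0a/4$. By Lemma \ref{tail},
$$
\int_0^{C_0s(q)}V_k(H(z))\,dz\ge(1+2c_0)q .
$$
Since $V_k(h)\le1+\delta$, it follows that $q_1=(1+\frac32c_0)q<1$. Together with (\ref{top}), it also follows that $M_\gamma(r(p),s(p))<C_0s(q)$ for $p\le q_1$. As $\int D\lesssim\delta$, some $p\in[(1+c_0)q,q_1]$ has $D(p)<1$, and then $r(p)\approx s(p)$. Thus $s((1+c_0)q)\lesssim s(q)$.

Start from $q=a/2$ and iterate. After boundedly many steps we reach a point where $s>c_1$, so $s(a/2)\gtrsim1$. Choosing $p\in[a/2,a]$ with $D(p)<1$, we get $r(a)\ge r(p)\gtrsim1$. If $\max g=1$, the same iteration applies directly to $r$.

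Since $f\le1$, we have $1-q\le V_k(F(r(q)))\le1/r(q)$. In particular $F_*=F(r(\frac12))$ has $V_k(F_*)\approx1$. Clearly $V_{k-1}(f)\gtrsim V_{k-1}(F_*)$, and Lemma \ref{shape} gives
$$
V_{k-2}(f)\lesssim V_{k-2}(F_*)\int_0^1\big(1+V_k(F(r))\big)\,dr\lesssim V_{k-2}(F_*).
$$
Hence $\varrho(F_*)\lesssim\varrho$. The level sets are nested, so Lemma \ref{shape} gives the bound on $\varrho(F(r(q)))$. The last assertion follows from $dq=V_k(F(r))\,dr$.
\end{proof}

\subsection{The deficit of the projected functions}

For $E\in G(n,k)$, put
$$
X_E=\Big|\int_E f_E-\int_E g_E\Big|,\qquad\Lambda_E=\int_E\big(h_E-(1-\lambda)f_E-\lambda g_E\big).
$$

\begin{prop}\label{key}
$\displaystyle\int_{G(n,k)}\big(X_E^2+|\Lambda_E|\big)\,dE\lesssim\varrho\delta$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_{n-k}$ be independent uniform unit vectors. For $I\subset\{1,\dots,n-k\}$, let $\Phi=\Phi_I$ be defined by $Y_j=B+[0,u_j]$ for $j\in I$, and $Y_j=B$ otherwise. By multilinearity and (\ref{proj}),
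$$
\sum_I(-1)^{n-k-|I|}\,\Phi_I(K)=c\,|u_1\wedge\dots\wedge u_{n-k}|\,|K_E|,\qquad E=\{u_1,\dots,u_{n-k}\}^\perp .
$$
The space $E$ is uniform and independent of $|u_1\wedge\dots\wedge u_{n-k}|$. So it suffices to prove that $\E(X_\Phi^2+|\Lambda_\Phi|)\lesssim\varrho\delta$ for each $I$.

Put
$$
\xi(q)=\frac{\Phi(F(r(q)))}{V_k(F(r(q)))},\qquad\xi'(q)=\frac{\Phi(G(s(q)))}{V_k(G(s(q)))} .
$$
These take values in $[1,2^n]$, and $m'-m=\int_0^1(\xi'-\xi)$. We split this integral near a small constant $a$, to be chosen below.

{\it High levels.} By Kubota's formula, $\Phi(K)$ is the integral of $|K_E|$ against a random measure of bounded mass, whose mean is a multiple of $dE$. Suppose $D(q)<1$ and $b(q)\le1$. After dilation, the bodies $F(r(q))$ and $G(s(q))$ satisfy the hypotheses of Theorem \ref{geo} with deficit $b(q)$ and weight $\lambda y/(1-\lambda+\lambda y)$, where $y\approx1$. So (\ref{mis}) and the Cauchy-Schwarz inequality give
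$$
\E\,(\xi(q)-\xi'(q))^2\lesssim\varrho(F(r(q)))\,(b(q)+D(q)).
$$
For the remaining $q$ this inequality is trivial. By Lemmas \ref{tr} and \ref{lev}, the quantity $\Theta=\int_a^1|\xi-\xi'|$ satisfies
\begin{equation}\label{theta}
\E\,\Theta^2\le\int_a^1\varrho(F(r(q)))\,dq\int_a^1\frac{\E(\xi-\xi')^2}{\varrho(F(r(q)))}\,dq\le C(a)\,\varrho\delta .
\end{equation}

{\it Low levels.} Let $p=p(q)=\frac1m\int_0^q\xi$, so that $R(p)=r(q)$ and $dp/dq\approx1$. Let $\Gamma(s)=\int_0^s\Phi(G(z))\,dz$. Then
$$
\int_0^q(\xi'-\xi)=\Gamma(s(q))-\Gamma(S(p))+p\,(m'-m).
$$
The function $\Gamma$ is concave and increasing, with $\Gamma(0)=0$, and both values above are $\lesssim q$. So they differ by at most $Cq\min\{1,|\log(s(q)/S(p))|\}$. Since $s(q)/S(p)=(s(q)/r(q))\cdot(R(p)/S(p))$, we obtain
$$
\Big|\int_0^q(\xi'-\xi)\Big|\lesssim q\Big(\sqrt{D(q)}+\sqrt{D_\Phi(p(q))}+X_\Phi\Big).
$$
Average over $q\in[a,2a]$ and use Lemma \ref{tr}. With constants independent of $a$, this gives
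$$
X_\Phi^2\lesssim\Theta^2+a\delta+a\,(\Lambda_\Phi+CX_\Phi^2)+a^2X_\Phi^2 .
$$

Now fix $a=a(n,\alpha,\lambda)$ so small that the terms in $X_\Phi^2$ on the right can be absorbed. Then
$$
X_\Phi^2\le c_2\Lambda_\Phi+C\delta+C\Theta^2
$$
for a constant $c_2>0$. As $\E\Phi$ is a multiple of $V_k$, we have $\E\Lambda_\Phi\lesssim\delta$. With (\ref{theta}), this yields $\E X_\Phi^2\lesssim\varrho\delta$. Finally, $\Lambda_\Phi\ge-CX_\Phi^2$ by Lemma \ref{tr}, so $\E|\Lambda_\Phi|\lesssim\varrho\delta$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e(E)=\sqrt\delta+X_E+\sqrt{|\Lambda_E|}+|\Lambda_E|$. By Proposition \ref{key}, $\int e(E)\,dE\lesssim\sqrt{\varrho\delta}$.

{\it Step 1: a translation in each $E$.} The functions $f_E,g_E,h_E$ satisfy (\ref{hyp}). We claim that, for some $x_E\in E$,
\begin{equation}\label{Ewise}
\|f_E-g_E(\cdot+x_E)\|_1\lesssim e(E).
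\end{equation}
Let $m=\int f_E\lesssim1$. If $X_E\ge m/2$, the claim is trivial. Otherwise put $c=\int g_E/m\in[\frac12,\frac32]$. Fix $\gamma'\in(-1/k,\gamma)$ and define $\theta>0$ by $1/\gamma'=1/\gamma+1/\theta$. By H\"older's inequality \cite[(4.5)]{BCF},
$$
M_\gamma(s,t)\,M_\theta(1,1/c)\ge M_{\gamma'}(s,t/c).
$$
So $f_E$, $g_E/c$ and $M_\theta(1,1/c)\,h_E$ satisfy (\ref{hyp}) with exponent $\gamma'$ and the same $\lambda$. The first two have integral $m$. Since $M_\theta(1,1/c)=1-\lambda(c-1)+O((c-1)^2)$, the third has integral $m+O(X_E^2/m+|\Lambda_E|)$. Theorem \ref{fht}(b) gives (\ref{Ewise}). As $e(E)>0$, we can take $x_E$ among the projections of a countable dense set, and thus measurable in $E$.

For any $x\in E$, let $f^x=\min\{f_E,g_E(\cdot+x)\}$. The triple $f^x$, $f^x$, $h_E(\cdot+\lambda x)$ satisfies (\ref{hyp}). In particular $h_E(\cdot+\lambda x)\ge f^x$, and therefore
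\begin{equation}\label{hest}
\|h_E(\cdot+\lambda x)-f^x\|_1+\|f_E-f^x\|_1\lesssim\|f_E-g_E(\cdot+x)\|_1+e(E).
\end{equation}
Taking $x=x_E$ and applying Theorem \ref{fht}(c), we obtain an $\alpha$-concave $\ell_E$ with $\|f_E-\ell_E\|_1\lesssim e(E)$. This proves the last assertion of the theorem. We also obtain $\|h_E(\cdot+\lambda x_E)-g_E(\cdot+x_E)\|_1\lesssim e(E)$.

{\it Step 2: a single translation at one level.} By Lemma \ref{lev}, $\max f\gtrsim1$. So Lemma \ref{tail} holds for all $s\le s_0$, where $s_0\le\frac12$ is a positive constant. For $q\in[s_0/2,s_0]$ we have $r(q)\le q$ by convexity. Also $V_k(F(r(q)))\approx1$ and $\varrho(F(r(q)))\lesssim\varrho$, by Lemma \ref{lev}. By Lemma \ref{tr}, (\ref{Ewise}) and Markov's inequality, there is such a $q$ with $D(q)+b(q)\lesssim\delta$ and, writing $r=r(q)$,
\begin{equation}\label{onelevel}
\int\big|F(r)_E\,\triangle\,(G(r)_E-x_E)\big|\,dE\lesssim\sqrt{\varrho\delta}.
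\end{equation}

Let $L$ be the dilate of $G(s(q))$, about one of its points, for which $V_k(L)=V_k(F(r))$. The dilation factor is $1+O(\sqrt\delta)$. By (\ref{onelevel}), $|V_k(G(r))-V_k(F(r))|\lesssim\sqrt{\varrho\delta}$. Each of $G(r)$ and $L$ contains, or is contained in, $G(s(q))$. For nested bodies, $d_k$ is a multiple of the difference of their values of $V_k$. Hence $d_k(G(r),L)\lesssim\sqrt{\varrho\delta}$.

Theorem \ref{geo}, applied to $F(r)$ and $L$, now gives $v$ with $d_k(F(r),G(r)-v)\lesssim\sqrt{\varrho\delta}$. Let $v_E$ be the projection of $v$ onto $E$, and put
$$
\Psi_E(K)=\big|(K_E-x_E)\,\triangle\,(K_E-v_E)\big| .
$$
Comparing with (\ref{onelevel}), we get
\begin{equation}\label{psi}
\int\Psi_E(G(r))\,dE\lesssim\sqrt{\varrho\delta}.
\end{equation}

{\it Step 3: all levels.} Let $w=x_E-v_E$. If $w\neq0$, then $\Psi_E(K)$ is twice the integral, over the lines parallel to $w$, of the minimum of $|w|$ and the length of the chord of $K_E$. So $\Psi_E$ satisfies the assumptions of Lemma \ref{tail}, and $|\Psi_E(K)-\Psi_E(K')|\le2|K_E\triangle K'_E|$. By that lemma, Step 1 and $g\le1$,
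$$
(1+2c_0)\int_0^r\Psi_E(G(z))\,dz\le\int_0^\infty\Psi_E(H(z))\,dz\le\int_0^r\Psi_E(G(z))\,dz+\Psi_E(G(r))+Ce(E).
$$
It follows that
$$
\|g_E(\cdot+x_E)-g_E(\cdot+v_E)\|_1=\int_0^1\Psi_E(G(z))\,dz\lesssim\Psi_E(G(r))+e(E).
$$
With (\ref{Ewise}) and (\ref{psi}), this gives $d_k(f,g(\cdot+v))\lesssim\sqrt{\varrho\delta}$. The estimate for $h$ follows from (\ref{hest}) with $x=v_E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eq}]
Let $\delta\to0$ in (\ref{mainest}). The vectors $v$ stay bounded, because $d_k(f,g(\cdot+v))$ has a positive limit as $|v|\to\infty$. By continuity, both distances vanish for some $v$, which we may assume to be $0$.

Let $r_1=\sup\{r:V_k(F(r))>0\}$. For almost every $r<r_1$, almost all $k$-dimensional projections of $F(r)$, $G(r)$, $H(r)$ have interior points and coincide. Hence $F(r)=G(r)=H(r)$. For $r>r_1$ we have $V_k(H(r))=0$.

Suppose $\max f>r_1$. For $s<r_1$ close to $r_1$, the level $M_\alpha(\max f,s)$ exceeds $r_1$, and the corresponding level set of $h$ contains a translate of $\lambda G(s)$. This is a contradiction. So $\max f\le r_1$, and likewise $\max g\le r_1$. Thus $f=g=\min\{h,r_1\}$, and (\ref{hyp}) holds with $g=h=f$. By iteration it holds for a dense set of weights, and by upper semicontinuity for all weights. That is, $f$ is $\alpha$-concave.
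\end{proof}

\subsection{Optimality and counterexamples}

\begin{prop}
For every $1\le i\le n-2$, $\alpha$ and $\lambda$, the factor $\sqrt{\varrho\delta}$ in {\rm(\ref{mainest})} and {\rm(\ref{geoest})} is attained up to a constant. This happens, up to constants, for all values of $\varrho$ and $\delta$ in the nontrivial range $\varrho\delta\le1$.
\end{prop}

\begin{proof}
For $a,\eta\in(0,\frac12]$, consider the boxes in $\R^{k+1}\subset\R^n$
\begin{align*}
K&=[0,1]^{k-1}\times[0,a(1+\eta)]\times[0,a(1-\eta)],\\
L&=[0,1]^{k-1}\times[0,a(1-\eta)]\times[0,a(1+\eta)].
\end{align*}
Let $f,g,h$ be the characteristic functions of $K$, $L$ and $(1-\lambda)K+\lambda L$. They satisfy (\ref{hyp}) for every $\alpha$. The value of $V_k$ on a box is proportional to the $k$-th elementary symmetric function of its sides. Hence
$$
V_k(K)=V_k(L)\approx a,\qquad V_k((1-\lambda)K+\lambda L)-V_k(K)\approx a^2\eta^2 .
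$$
So $\delta\approx a\eta^2$ and $\varrho\approx1/a$. Let $\Delta_j(E)$ be the volume of the projection onto $E$ of the unit cube spanned by $e_1,\dots,e_{k-1},e_j$. The formula for the volume of a zonotope gives $|K_E|-|L_E|=2a\eta\,(\Delta_k(E)-\Delta_{k+1}(E))$. Therefore, for every $v$,
$$
d_k(K,L-v)\ge\int\big||K_E|-|L_E|\big|\,dE\approx a\eta\approx\sqrt{\varrho\delta}\;V_k(K).\qedhere
$$
\end{proof}

The restrictions on $i$ and $\alpha$ are also necessary. For $i=n-1$, the functional $W_i$ is Minkowski additive, so any two bodies of equal mean width give equality in (\ref{bcf}). For $\alpha=-1/k$, let $f^{(t)}=t^{-k}\chi_{tB}$. For every $t>0$, the functions $f^{(1)}$, $f^{(t)}$, $f^{(1-\lambda+\lambda t)}$ satisfy (\ref{hyp}) and have the same $W_i$, although they are not translates of each other when $t\ne1$.

\end{document}
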